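\documentclass[prd,nofootinbib,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Third-order Lovelock wormholes without exotic matter:\\ exact solutions and the sharp range of throat radii}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all couplings and throat radii for which third-order Lovelock gravity, in any dimension $n\geq7$, admits a static, spherically symmetric wormhole obeying the null energy condition everywhere. For a positive third-order coupling, the allowed range is strictly smaller than the one given by the known condition at the throat. For every allowed radius we construct exact, smooth, asymptotically flat solutions that satisfy the weak and dominant energy conditions throughout the spacetime. They are supported by a Maxwell field and a layer of ordinary matter. When the third-order coupling is not positive, the strong energy condition can be satisfied as well. The classification extends to Lovelock theories of arbitrary order whose couplings beyond the Gauss-Bonnet term are nonpositive.
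\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole joins two regions of spacetime through a throat of minimal area \cite{mt,vis}. In general relativity, the flaring-out of a static throat forces the matter to violate the null energy condition (NEC), and with it the weak (WEC), strong (SEC) and dominant (DEC) energy conditions. Lovelock gravity \cite{lov} is a natural setting in which to avoid this conclusion. Its field equations remain of second order, and its higher curvature terms can dominate at a small throat.

Bhawal and Kar found that a negative Gauss-Bonnet coupling allows normal matter near the throat \cite{bha}. Dehghani and Dayyani extended this to third order \cite{dd}. In terms of the rescaled couplings $\alpha_2,\alpha_3$ defined below, they obtained the local condition
\begin{equation}
r_-^2<r_0^2<r_+^2,\qquad r_\pm^2=-\alpha_2\pm\sqrt{\alpha_2^2-3\alpha_3},
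\label{local}
\end{equation}
on the throat radius $r_0$. They also observed that, with a constant redshift function, the matter cannot be normal everywhere. Maeda and Nozawa classified the throats of Einstein-Gauss-Bonnet gravity by branch, and found solutions with hyperbolic sections that respect the energy conditions globally \cite{mn}.

For spherical sections, solutions obeying the WEC everywhere were reported by Mehdizadeh, Kord Zangeneh and Lobo at second order \cite{mkl}, and by Mehdizadeh and Lobo at third order \cite{ml}. Both results are numerical, and the latter consists of three parameter choices in seven dimensions with a traceless source. More recently, Mehdizadeh and Ziaie obtained exact Gauss-Bonnet shape functions for a power-law energy density, and examined the energy conditions for selected parameters \cite{mz}. Normal matter is also known to support third-order wormholes with compactified extra dimensions and tuned couplings \cite{zld}, and thin-shell wormholes, whose curvature is distributional \cite{rs,mha,dm,mzl}. To our knowledge, it has not been established which couplings and radii admit a smooth spherical wormhole with normal matter everywhere, nor whether the DEC can hold throughout such a spacetime.

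In this work we answer both questions, without prescribing a redshift function or an equation of state. At third order, a wormhole obeying the NEC exists if and only if one of the following holds:
\begin{equation}
\begin{array}{lll}
\alpha_3<0,\ \text{ or }\ \alpha_3=0,\ \alpha_2<0, &\quad\text{and}\quad& 0<r_0<r_+\,;\\[3pt]
\alpha_3>0,\ \ \alpha_2<-\sqrt{3\alpha_3}, &\quad\text{and}\quad& r_*<r_0<r_+\,,
\end{array}
\label{window}
\end{equation}
where
\begin{equation}
r_*^2=\frac{4r_+^2r_-^2}{3r_+^2+r_-^2}=\frac{6\alpha_3}{\sqrt{\alpha_2^2-3\alpha_3}-2\alpha_2}>r_-^2 .
\label{rstar}
\end{equation}
The radii $r_-<r_0\leq r_*$ thus pass the local test (\ref{local}) but are excluded globally. For every radius in (\ref{window}) we give exact solutions that satisfy the DEC.

The paper is arranged as follows. Section \ref{secII} contains the field equations and the precise statement of the result. In Section \ref{secIII} we prove the restrictions on the throat, and in Section \ref{secIV} we construct the solutions. Section \ref{secV} concludes.

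\section{Action and gravitational field equations}\label{secII}

With $8\pi G_n=1$ and no cosmological constant, the Lovelock action of order $K$ is
\begin{equation}
I=\frac12\int \dd^nx\sqrt{-g}\,\sum_{k=1}^{K}\alpha_k'\mathcal L_k+I_{\rm matter},\qquad
\mathcal L_k=\frac{1}{2^k}\,\delta^{\mu_1\nu_1\cdots\mu_k\nu_k}_{\rho_1\sigma_1\cdots\rho_k\sigma_k}\prod_{i=1}^kR_{\mu_i\nu_i}{}^{\rho_i\sigma_i},
\end{equation}
where $\alpha_1'=1$, $n\geq5$ and $n\geq2K+1$. We set $d=n-2$ and $\alpha_k=(n-3)(n-4)\cdots(n-2k)\,\alpha_k'$ for $k\geq2$. The couplings enter through the polynomials
\begin{equation}
W(\psi)=\psi+\sum_{k=2}^K\alpha_k\psi^k,\qquad F(\psi)=(d+1)W(\psi)-2\psi W'(\psi),
\end{equation}
the first of which is Wheeler's polynomial \cite{whe}. A prime on a function denotes the derivative with respect to its argument.

We consider the metric
\begin{equation}
\dd s^2=-N^2\dd t^2+\dd l^2+r^2\dd\Omega_d^2
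=-e^{2\phi(r)}\dd t^2+\frac{\dd r^2}{f(r)}+r^2\dd\Omega_d^2,\qquad f=1-\frac{b(r)}{r},
\label{metric}
\end{equation}
where $\phi$ and $b$ are the redshift and shape functions on either side of the throat. A dot denotes $\dd/\dd l$. By a \emph{wormhole} we mean that:
\begin{itemize}
\item $N(l)$ and $r(l)$ are positive $C^2$ functions on $\mathbb R$, and $r\to\infty$ at both ends;
\item $\dot r$ vanishes only at the throat $l=0$, where $r=r_0$ and $\ddot r>0$.
\end{itemize}
The last inequality is the flaring-out condition $b'(r_0)<1$. Neither reflection symmetry nor asymptotic flatness is assumed.

Define $x=1/r^2$, $h=\dot r/r$, $\nu=\dot N/N$, and
\begin{equation}
\psi=x-h^2=\frac{b}{r^3},\qquad X=\psi+\frac{\ddot r}{r},\qquad Y=\psi+h\nu,\qquad Z=\psi+\frac{\ddot N}{N}.
\end{equation}
Then $\dot\psi=-2hX$, and $\psi<\psi_0\equiv1/r_0^2$ away from the throat. For the energy-momentum tensor $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,\dots,p_t)$, the field equations are
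\begin{align}
\rho&=\tfrac12d(d+1)W-d\,W'X=\frac{d}{2r^d}\frac{\dd}{\dd r}\left[r^{d+1}W(\psi)\right],\label{rho}\\
p_r&=-\tfrac12d(d+1)W+d\,W'Y=-\frac d2F(\psi)+\frac{d\,W'f\phi'}{r},\label{pr}\\
p_t&=-\tfrac12d(d+1)W+W'\left[Z+(d-1)(X+Y)\right]-2W''XY.\label{pt}
\end{align}
For $K=3$ these are the equations of Refs.~\cite{dd,ml}. For general $K$ (see also Ref.~\cite{mwr}) they follow by counting. The sectional curvatures of the frame planes are $\psi$, $\psi-X$, $\psi-Y$ and $\psi-Z$. Each diagonal component of the $k$th Lovelock tensor is $-2^{k-1}k!$ times the sum of their products over $k$ disjoint planes orthogonal to the given direction. The equations imply the conservation law
\begin{equation}
p_t=p_r+\frac rd\left[p_r'+(\rho+p_r)\phi'\right].
\label{cons}
\end{equation}

The NEC reads $\rho+p_r\geq0$ and $\rho+p_t\geq0$. The WEC adds $\rho\geq0$, and the SEC adds $(d-1)\rho+p_r+d\,p_t\geq0$ to the NEC. The DEC reads $\rho\geq|p_r|$ and $\rho\geq|p_t|$. For the two null combinations, Eqs.~(\ref{rho})--(\ref{pt}) give
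\begin{align}
\rho+p_r&=d\,W'(Y-X)=-\frac{d\,N}{r}\,W'\,\frac{\dd}{\dd l}\Big(\frac{\dot r}{N}\Big),\label{necr}\\
Nr^d(\rho+p_t)&=\dot P+Nr^{d-2}\left[(d-1)W'-2W''X\right],\qquad P\equiv Nr^dW'(\nu-h).\label{nect}
\end{align}
To check the second identity, differentiate $P$ using $h(\nu-h)=Y-x$ and $\dot\nu-\dot h=Z-X-\nu^2+h^2$. This gives $\dot P=Nr^d\{W'[Z-X+(d-1)(Y-x)]-2W''X(Y-x)\}$.

We classify wormholes in two families of theories, which together contain every theory of order at most three:
\begin{itemize}
\item[(A)] $K$ and $\alpha_2$ are arbitrary, and $\alpha_k\leq0$ for all $k\geq3$;
\item[(B)] $K=3$ and $\alpha_3>0$.
\end{itemize}
Let $\psi_1=1/r_+^2$ be the smallest positive zero of $W'$, when there is one. In case (A), $W'/\psi$ has negative derivative for $\psi>0$, so there is at most one positive zero and it is simple; we put $\psi_2=\infty$ and $r_*=0$. In case (B), $W'$ changes sign on $(0,\infty)$ exactly when $\alpha_2<-\sqrt{3\alpha_3}$. It then has a second zero $\psi_2=1/r_-^2$, and Eq.~(\ref{rstar}) says that $1/r_*^2=(\psi_1+3\psi_2)/4$.

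\begin{theorem}\label{main}
In a theory of type (A) or (B), the following statements about $r_0>0$ are equivalent.
\begin{itemize}
\item[(i)] There is a wormhole with throat radius $r_0$ that satisfies the NEC everywhere.
\item[(ii)] There is a $C^\infty$, reflection-symmetric, geodesically complete, asymptotically flat wormhole of positive mass, with throat radius $r_0$, that satisfies the WEC and the DEC everywhere.
\item[(iii)] $W'$ changes sign on $(0,\infty)$, and $r_*<r_0<r_+$.
\end{itemize}
The wormhole in (ii) can be chosen to satisfy the SEC as well, always in case (A), and in case (B) whenever
\begin{equation}
5\psi_0(\psi_1+3\psi_2-4\psi_0)>(\psi_0-\psi_1)(5\psi_2-\psi_1-4\psi_0).
\label{secB}
\end{equation}
\end{theorem}

For $K\leq3$, statement (iii) is Eq.~(\ref{window}). Clearly (ii) implies (i). The next two sections prove that (i) implies (iii) and that (iii) implies (ii).

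\section{Restrictions on the throat radius}\label{secIII}

The two propositions of this section hold at any Lovelock order and are not limited to types (A) and (B).

\subsection{The branch surface}

Where $\dot r\neq0$, define
\begin{equation}
H=P+\frac{Nr^{d-1}W'}{\dot r}=\frac{Nr^{d+1}W'Y}{\dot r}.
\end{equation}
Equations (\ref{necr}) and (\ref{nect}) combine into
\begin{equation}
\dot H=Nr^d\left[\rho+p_t+\frac{\rho+p_r}{d\,\dot r^2}\right],
\label{mono}
\end{equation}
so $H$ is nondecreasing under the NEC.

\begin{proposition}\label{p1}
If a wormhole satisfies the NEC, then $W'$ has exactly one zero $\psi_1$ in $(0,\psi_0]$, and $W'<0$ on $(\psi_1,\psi_0]$.
\end{proposition}

\pf Since $\psi\leq1/r^2$ and $r\to\infty$, the function $\psi$ takes every value in $(0,\psi_0]$ on $l\geq0$. At a point $l>0$ where $W'=0$ we have $H=0$. If $W'(\psi_0)=0$, then also $H\to0$ as $l\to0^+$, because $\psi-\psi_0=O(l^2)$ while $\dot r\sim\ddot r(0)\,l$.

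Suppose two distinct zeros of $W'$ are attained at $0\leq l_a<l_b$. By monotonicity $H\equiv0$ on $(l_a,l_b)$, so there $W'Y=0$ and, by Eq.~(\ref{mono}), $\rho+p_r=0$. Equation (\ref{necr}) then gives $W'X=0$. Hence $W(\psi)$, and therefore $\psi$, is constant on $[l_a,l_b]$, a contradiction. So $W'$ has at most one zero in $(0,\psi_0]$.

Near the throat $\dot r/N$ has positive derivative, so Eq.~(\ref{necr}) requires $W'(\psi)\leq0$ for small $|l|$. As $W'(0)=1$ and $\psi<\psi_0$ for $l\neq0$, there is a zero in $(0,\psi_0)$. By uniqueness $W'(\psi_0)\neq0$, so $W'(\psi_0)<0$. \eop

Every such wormhole therefore crosses a branch surface $W'=0$ on each side of the throat. There $\rho+p_r=0$ exactly, so the NEC can never hold with strict inequality. Both factors in Eq.~(\ref{necr}) must change sign together, a coincidence that is hard to certify numerically.

\subsection{A global lower bound}

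The tangential NEC imposes a further restriction. We first prove an inequality by the usual single-crossing argument of Chebyshev type.

\begin{lemma}\label{l1}
Let $0<h<g$, and let $j$ be nondecreasing on $[h,g]$ with $\int_h^g zj\,\dd z>0$. Then
\[
\Big(\int_h^g j\,\dd z\Big)^2\geq h\int_h^g zj\,\dd z\int_h^g \frac{j}{z^2}\,\dd z .
\]
\end{lemma}

\pf Put $\gamma^2=(g-h)/(2g)$ with $\gamma>0$, $\tau=1/(1+\gamma)$, and $\omega(z)=2-\tau z/g-gh/(\tau z^2)$. The function $\omega$ is strictly concave. Its mean on $[h,g]$ is $2-\tau(1-\gamma^2)-1/\tau=0$, and $\omega(g)=\gamma^2(2/\tau-\tau)>0$. It therefore changes sign once, from negative to positive, at some $z_*$, and
\[
\int j\omega\,\dd z=\int[j(z)-j(z_*)]\,\omega\,\dd z\geq0 .
\]
With $S_0=\int j\,\dd z$, $S_+=g^{-1}\int zj\,\dd z>0$ and $S_-=gh\int jz^{-2}\dd z$, this reads $S_-\leq2\tau S_0-\tau^2S_+$. Hence $S_+S_-\leq2\tau S_0S_+-\tau^2S_+^2\leq S_0^2$. \eop

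\begin{proposition}\label{p2}
If a wormhole satisfies the NEC and $W'''\geq0$ on $[\psi_1,\psi_0]$, then
\begin{equation}
J_0\equiv-\int_{\psi_1}^{\psi_0}\frac{W''(\chi)}{\sqrt{\psi_0-\chi}}\,\dd\chi>0 .
\label{J0}
\end{equation}
\end{proposition}

\pf Replacing $l$ by $-l$ if necessary, assume $\nu(0)\leq0$. Then $P(0)\geq0$ by Proposition \ref{p1}. Let $l_1>0$ be the first point at which $\psi=\psi_1$. On $(0,l_1)$ we have $h>0$ and $\psi_1<\psi<\psi_0$. Put $g=\sqrt{x-\psi_1}>h$ and $j(z)=-W''(x-z^2)$, which is nondecreasing on $[h,g]$ by hypothesis. Define
\begin{equation}
A=-W'(\psi)=2\int_h^g zj\,\dd z>0,\qquad
J=-\int_{\psi_1}^{\psi}\frac{W''(\chi)\,\dd\chi}{\sqrt{x-\chi}}=2\int_h^g j\,\dd z,\qquad
C=2h\int_h^g\frac{j}{z^2}\,\dd z .
\end{equation}
Lemma \ref{l1} gives $J^2\geq AC$, and an integration by parts gives
\[
A-hJ=-\frac h2\int_{\psi_1}^{\psi}\frac{W'(\chi)\,\dd\chi}{(x-\chi)^{3/2}}>0 .
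\]

Now consider
\begin{equation}
\Delta=Nr^{d-2}J-P=Nr^{d-2}\Big[J+\frac Ax(\nu-h)\Big],
\label{Delta}
\end{equation}
which is continuous on $[0,l_1]$ and vanishes at $l_1$. From $\dot\psi=-2hX$ and $\dot x=-2hx$ we get $\dot J=2W''X+xC$. When we differentiate $\Delta$ using Eq.~(\ref{nect}), the terms containing $X$ cancel:
\[
\dot\Delta=-Nr^d(\rho+p_t)+Nr^{d-2}\left[(\nu-h)J-(d-1)(A-hJ)+xC\right].
\]
Eliminating $\nu-h$ by Eq.~(\ref{Delta}) yields
\begin{equation}
\dot\Delta-\frac{xJ}{A}\,\Delta=-Nr^d(\rho+p_t)-Nr^{d-2}\Big[(d-1)(A-hJ)+\frac xA\,(J^2-AC)\Big]<0 .
\end{equation}
The coefficient $xJ/A$ is bounded on $[0,l_1)$. Indeed, $J=O(\psi-\psi_1)$ near $l_1$, while concavity of $-W'$ bounds $A$ below by a positive multiple of $\psi-\psi_1$. Thus $\Delta\exp(-\int_0^l xJ/A)$ decreases strictly to zero, and $\Delta(0)>0$. This says $N(0)r_0^{d-2}J_0>P(0)\geq0$. \eop

In case (A), Proposition \ref{p1} already gives statement (iii). In case (B) it gives $\psi_1<\psi_0<\psi_2$. Here $W'=3\alpha_3(\psi-\psi_1)(\psi-\psi_2)$ and $W'''=6\alpha_3>0$, so Proposition \ref{p2} applies, with
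\begin{equation}
J_0=2\alpha_3\sqrt{\psi_0-\psi_1}\,\left(\psi_1+3\psi_2-4\psi_0\right).
\label{J0B}
\end{equation}
Hence $r_0>r_*$, and (i) implies (iii).

\section{Specific solutions}\label{secIV}

We now assume (iii) and choose the unit of length so that $r_+=1$, that is, $\psi_1=1$. Then $W$ increases on $[0,1]$ to a nondegenerate maximum $W_1=W(1)>0$, and decreases on $[1,\psi_2)$. We first find an electrovacuum region that crosses the branch surface smoothly, and then complete it with a throat.

\subsection{Electrovacuum solution crossing the branch surface}

A radial electric field has $\rho=-p_r=p_t\propto r^{-2d}$. The corresponding solution has $N^2=f=1-r^2\psi$, with $W(\psi)$ a combination of $r^{-d-1}$ and $r^{-2d}$ \cite{wil,mwr}. In general the curvature diverges where $W'$ vanishes \cite{tm,mwr}. As noted in Ref.~\cite{mn}, however, a branch surface may be regular if $\rho+p_r$ vanishes on it. We arrange this by tuning the mass and charge. For a radius $r_c>0$, let
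\begin{equation}
W(\psi_E)=w(r)\equiv W_1\Phi\Big(\frac{r_c}{r}\Big),\qquad
\Phi(y)=\frac{2d\,y^{d+1}-(d+1)\,y^{2d}}{d-1},\qquad
\rho_E=\tfrac12d(d+1)W_1\Big(\frac{r_c}{r}\Big)^{2d}.
\label{ev}
\end{equation}
The function $\Phi$ increases on $[0,1]$ to $\Phi(1)=1$, where $\Phi''(1)=-2d(d+1)$, and then decreases to $-\infty$.

We take the root $0<\psi_E<1$ for $r>r_c$, and the root $1<\psi_E<\psi_2$ for $r<r_c$, as long as the latter exists. This choice is analytic at $r_c$, since it solves
\[
\mathrm{sgn}(\psi_E-1)\sqrt{W_1-W(\psi_E)}=\mathrm{sgn}(r_c-r)\sqrt{W_1-w(r)},
\]
and both sides are analytic with nonzero derivative. Write $X_E=-r\psi_E'/2$ and $f_E=1-r^2\psi_E$, so that $f_E'=2r(X_E-\psi_E)$.

\begin{lemma}\label{l2}
(a) $X_E>\psi_E$ for $r\leq r_c$. (b) If $f_E(r_0)>0$ for some $r_0<r_c$, then $f_E>0$ on $[r_0,\infty)$.
\end{lemma}

\pf (a) We first show that
\begin{equation}
\psi F'(\psi)<d\,F(\psi)\qquad\text{whenever}\quad1\leq\psi<\psi_2\quad\text{and}\quad F(\psi)\geq(d+1)W_1 .
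\label{key}
\end{equation}
In case (A) this follows from $d\geq3$ and
\[
\psi F'-2F=-(d-1)\psi+\sum_{k\geq3}(k-2)(d+1-2k)\alpha_k\psi^k<0 .
\]
In case (B), put $\kappa=1/\psi_2\in(0,1)$. Then $W'=(1-\psi)(1-\kappa\psi)$, $W''\geq-(1-\kappa\psi)$ for $\psi\geq1$, and $W_1=(3-\kappa)/6>1/3$. Since $d\geq5$,
\[
\psi F'=(d-1)\psi W'-2\psi^2W''\leq(1-\kappa\psi)\,\psi\left[d-1-(d-3)\psi\right]\leq2<d(d+1)W_1 .
\]
This proves (\ref{key}).

At $\psi=1$, the inequality (\ref{key}) reads $2|W''(1)|<d(d+1)W_1$. Differentiating Eq.~(\ref{ev}) twice at $r_c$ then gives
\[
X_E(r_c)^2=\frac{d(d+1)W_1}{2|W''(1)|}>1 ,
\]
with $X_E(r_c)>0$. Suppose (a) fails, and let $r_1<r_c$ be the largest radius at which $X_E=\psi_E$. By Eq.~(\ref{rho}), the function
\[
G\equiv\frac2d\,\rho_E-F(\psi_E)=-2W'(\psi_E)\,(X_E-\psi_E)
\]
vanishes at $r_1$ and is positive on $(r_1,r_c)$. So $G'(r_1)\geq0$. But at $r_1$ we have $F=2\rho_E/d>(d+1)W_1$, and hence $rG'=2(\psi_EF'-d\,F)<0$ by (\ref{key}). This is a contradiction.

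(b) By (a), $f_E$ increases on $[r_0,r_c]$. In particular $f_E(r_c)=1-r_c^2>0$. For $r_c<r\leq1$ we have $\psi_E<1\leq1/r^2$, so $f_E>0$ there too. For $r>1$ it suffices to prove
\begin{equation}
W_1\Phi(y)\leq W(y^2),\qquad0\leq y\leq1,
\label{comp}
\end{equation}
since then $W(\psi_E)<W_1\Phi(1/r)\leq W(1/r^2)$, and so $\psi_E<1/r^2$.

Write $W'(s)=(1-s)M(s)$, where
\[
M=1+\sum_{k\geq3}k|\alpha_k|\,(s+\dots+s^{k-2})\quad\text{in case (A)},\qquad M=1-\kappa s\quad\text{in case (B)}.
\]
With $s=y^2$ and $p=(d-1)/2\geq\max(1,K-1)$, the derivative of the right side of (\ref{comp}) divided by that of the left side is a positive constant times
\[
\frac{M(s)}{s^p}\cdot\frac{1-s}{1-s^p}.
\]
Both factors are positive and nonincreasing on $(0,1)$. The difference $W(y^2)-W_1\Phi(y)$ vanishes at $y=0$ and $y=1$, and its derivative can change sign only from positive to negative. It is therefore nonnegative. \eop

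\subsection{Exact solutions satisfying the energy conditions}

We close the geometry with a neutral layer occupying $r_0\leq r\leq r_0+\epsilon$. It is a smooth counterpart of the charged thin-shell constructions of Refs.~\cite{mha,mzl}.

\medskip\noindent\textit{Choice of parameters.} Expand $B(\sigma)\equiv-W'(\psi_0-\sigma)=\sum_iB_i\sigma^i$, which is positive for $0\leq\sigma<L\equiv\psi_0-1$. For a constant $\lambda$, define the polynomials
\begin{equation}
u=u_0-\lambda d\,S,\qquad u_0(\sigma)=\psi_0\sum_i\frac{B_i\sigma^i}{1-2i},\qquad S(\sigma)=\sum_i\frac{B_i\sigma^{i+1}}{2i+1}.
\end{equation}
Termwise comparison shows that
\begin{gather}
u-\psi_0B=\sigma\,(2u'+\lambda d\,B),\label{ode}\\
u_0=\psi_0\Big[B-2\sqrt\sigma\int_0^{\sqrt\sigma}B'(z^2)\,\dd z\Big],\qquad S=\sqrt\sigma\int_0^{\sqrt\sigma}B(z^2)\,\dd z.\label{ints}
\end{gather}

Pick $\psi_e\in(1,\psi_0)$ and put $\sigma_e=\psi_0-\psi_e$. Determine $y>1$ from $W_1\Phi(y)=W(\psi_e)$ and set $r_c=yr_0$. Then $\psi_E(r_0)=\psi_e$ and $f_E(r_0)=r_0^2\sigma_e>0$, so Lemma \ref{l2}(b) applies. We fix $\lambda$ by the matching condition
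\begin{equation}
u(\sigma_e)=u_E\equiv-W'(\psi_e)X_E(r_0)=\frac{d(d+1)}{d-1}\,W_1\big(y^{2d}-y^{d+1}\big),
\qquad\text{that is,}\qquad
\lambda=\frac{u_0(\sigma_e)-u_E}{d\,S(\sigma_e)}.
\label{lam}
\end{equation}

This $\lambda$ is a continuous function of $\psi_e$. As $\psi_e\to\psi_0$ we have $S\to0^+$, while $u_0-u_E\to B(0)(\psi_0-X_E)$, which is negative by Lemma \ref{l2}(a). Hence $\lambda\to-\infty$. As $\psi_e\to1$ we have $u_E\to0$, and Eq.~(\ref{ints}) gives
\begin{equation}
\lambda\to\lambda_*=\frac{\psi_0J_0}{d\int_0^{\sqrt L}B(z^2)\,\dd z},
\end{equation}
with $J_0$ the integral in Eq.~(\ref{J0}). Every value $\lambda<\lambda_*$ is therefore attained.

In case (A), $-W'$ is convex and vanishes at $1$. Thus $-W'(\chi)\leq-(\chi-1)W''(\chi)<-\psi_0W''(\chi)$ on $(1,\psi_0]$, which gives $\lambda_*>2/d$. In case (B), Eq.~(\ref{J0B}) gives
\begin{equation}
\lambda_*=\frac{5\psi_0\,(\psi_1+3\psi_2-4\psi_0)}{d\,(\psi_0-\psi_1)(5\psi_2-\psi_1-4\psi_0)}.
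\end{equation}
This is positive by (iii), and it exceeds $1/d$ exactly when (\ref{secB}) holds. We can thus choose $\psi_e$ so that
\begin{equation}
0<\lambda<2,\qquad\text{and moreover}\quad\lambda>1/d\quad\text{if}\quad\lambda_*>1/d .
\label{choice}
\end{equation}
All these parameters are now fixed, independently of $\epsilon$.

\medskip\noindent\textit{The metric.} For $0<\epsilon<r_c-r_0$ and $\xi=(r-r_0)/\epsilon$, let
\begin{equation}
\sigma(r)=\sigma_e\big[1-e^{-\xi/(1-\xi)}\big]\quad(0\leq\xi<1),\qquad\sigma(r)=\sigma_e\quad(\xi\geq1).
\end{equation}
This function is $C^\infty$, and in the layer it satisfies
\begin{equation}
0\leq r-r_0\leq\epsilon\,\sigma/\sigma_e,\qquad0\leq\sigma_e-\sigma\leq\epsilon\,\sigma' .
\label{cut}
\end{equation}
Introduce two polynomials that vanish at $\sigma_e$,
\begin{equation}
m(\sigma)=W(\psi_e)-W(\psi_0-\sigma),\qquad\Pi(\sigma)=\tfrac12d(d+1)\,m(\sigma)+d\left[u(\sigma_e)-u(\sigma)\right].
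\end{equation}
For $r_0\leq r<r_c$, the shape and redshift functions are defined by
\begin{align}
W\Big(\frac{b}{r^3}\Big)&=w(r)-\Big(\frac{r_0}{r}\Big)^{d+1}m(\sigma(r)),\qquad1<\frac{b}{r^3}<\psi_2,\label{solb}\\
\phi'&=\frac{r}{2fW'(\psi)}\Big\{F(\psi)+\frac2d\big[\Pi(\sigma(r))-\rho_E\big]\Big\}.\label{solphi}
\end{align}
At third order, $b$ is a root of a cubic and $\phi$ is a quadrature. For $r\geq r_0+\epsilon$ these equations reduce to $\psi=\psi_E$ and $\phi'=f_E'/(2f_E)$. We set $e^{2\phi}=f_E$ there and continue the solution through $r_c$ to infinity by Eq.~(\ref{ev}).

\medskip\noindent\textit{Regularity.} Regard $r$ and $\sigma$ for a moment as independent variables. At $r=r_0$, Eq.~(\ref{solb}) has the simple root $\psi=\psi_0-\sigma$. By the implicit function theorem, it defines a smooth function $\psi(r,\sigma)$ with $W'<0$ on a rectangle $[r_0,r_0+\epsilon_0]\times[0,\sigma_e]$. On this rectangle Eq.~(\ref{solphi}) has the form $r\phi'=\mathcal N/\mathcal D$, where
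\[
\mathcal D=\frac{f}{r^2}=\frac1{r^2}-\psi,\qquad\mathcal N=\frac{F(\psi)+2(\Pi-\rho_E)/d}{2W'(\psi)}
\]
are smooth and independent of $\epsilon$.

Equations (\ref{rho}) and (\ref{lam}) give $\rho_E(r_0)=\frac12d(d+1)W(\psi_e)+d\,u(\sigma_e)$. Using this and Eq.~(\ref{ode}), we find
\[
\mathcal D(r_0,\sigma)=\sigma,\qquad
\mathcal N(r_0,\sigma)=\frac uB-\psi_0+\sigma=\sigma\Big(1+\lambda d+\frac{2u'}{B}\Big).
\]
Along the curve $\sigma=\sigma(r)$, the first inequality in (\ref{cut}) shows that $\mathcal D$ and $\mathcal N$ differ from these values by $O(\epsilon\sigma)$. Hence, uniformly in the layer,
\begin{equation}
f=r^2\sigma\,[1+O(\epsilon)],\qquad r\phi'=1+\lambda d+\frac{2u'}{B}+O(\epsilon).
\label{est}
\end{equation}

For small $\epsilon$, therefore, $f$ is positive for $r>r_0$ and has a simple zero at $r_0$, where $\sigma'=\sigma_e/\epsilon$. This is the flaring-out condition. Since $\mathcal N$ also vanishes at $r_0$, the function $\phi$ is smooth on $[r_0,\infty)$. The solution of $\ddot r=f'(r)/2$ with $r(0)=r_0$ and $\dot r(0)=0$ is smooth and even in $l$, and so is $N=e^{\phi(r(l))}$. We obtain a $C^\infty$ wormhole with no shell at the throat.

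At both ends,
\[
N^2=f=1-\frac{2d\,W_1r_c^{d+1}}{(d-1)\,r^{d-1}}+O(r^{2-2d}),
\]
so the spacetime is asymptotically flat with positive mass. Since $N$ and $r$ are bounded away from zero, conservation of energy and angular momentum bounds the coordinate velocities along each geodesic. The spacetime is thus geodesically complete.

\medskip\noindent\textit{Energy conditions.} By Eqs.~(\ref{rho}), (\ref{pr}) and (\ref{cons}), the source is
\begin{equation}
(\rho,p_r,p_t)=(\rho_E,-\rho_E,\rho_E)+(\rho_m,\Pi,q),
\end{equation}
where
\begin{equation}
\rho_m=\frac{d\,r_0^{d+1}}{2r^d}\,B(\sigma)\,\sigma',\qquad
q=\Pi+\frac rd\left[\Pi'(\sigma)\,\sigma'+(\rho_m+\Pi)\,\phi'\right].
\end{equation}
The first part is a source-free electric field $F_{tl}\propto N/r^d$ threading the throat, and it satisfies all four energy conditions. The second part vanishes for $r\geq r_0+\epsilon$, and $\rho_m>0$ for $r<r_0+\epsilon$.

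Since $\Pi=O(\sigma_e-\sigma)$, the second inequality in (\ref{cut}) gives $\Pi/\rho_m=O(\epsilon)$, uniformly up to the edge of the layer. Using $\Pi'=-\frac12d(d+1)B-d\,u'$ and Eq.~(\ref{est}), we also have
\begin{equation}
\frac{q}{\rho_m}=-\frac{d+1}{d}-\frac{2u'}{d\,B}+\frac1d\Big(1+\lambda d+\frac{2u'}{B}\Big)+O(\epsilon)=\lambda-1+O(\epsilon).
\end{equation}
By (\ref{choice}), $|\lambda-1|<1$. For all sufficiently small $\epsilon$ the layer therefore satisfies the DEC, and hence the WEC and the NEC. Furthermore,
\[
(d-1)\rho_m+\Pi+d\,q=[\lambda d-1+O(\epsilon)]\,\rho_m ,
\]
so it satisfies the SEC when $\lambda>1/d$. Each energy condition is preserved under sums of energy-momentum tensors. This completes the proof of Theorem \ref{main}. \eop

\subsection{Examples}

Take $n=7$, $\alpha_2=0$ and $\alpha_3=-1/3$, so that $W=\psi-\psi^3/3$ and $r_+=1$. Choose $r_0=1/\sqrt2$ and $\psi_e=\sqrt3$. Then $\sigma_e=2-\sqrt3$, $r_c=(5/3)^{1/4}r_0$, and outside the layer
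\[
3\psi-\psi^3=5\,(r_c/r)^6-3\,(r_c/r)^{10}.
\]
The quantities in Eq.~(\ref{lam}) are
\[
u_0=6+8\sigma-\tfrac23\sigma^2,\qquad S=3\sigma-\tfrac43\sigma^2+\tfrac15\sigma^3,\qquad u_E=\tfrac{10}{3}\left(\tfrac53\right)^{3/2}.
\]
They give $\lambda\approx0.26$, which lies between $1/5$ and $2$. For small $\epsilon$, Eqs.~(\ref{solb}) and (\ref{solphi}) thus describe a wormhole obeying all four energy conditions.

For an example of the obstruction, take $\alpha_2=-2$ and $\alpha_3=1$ in any dimension $n\geq7$. The local condition (\ref{local}) allows $1<r_0^2<3$, but wormholes obeying the NEC everywhere exist only for $6/5<r_0^2<3$.

\section{Summary and Conclusion}\label{secV}

We have found the necessary and sufficient condition (\ref{window}) for third-order Lovelock gravity to admit a static, spherically symmetric wormhole without exotic matter. The same couplings and radii are allowed whether one imposes the null, the weak or the dominant energy condition. The integral $J_0$ controls both directions of the proof: the tangential NEC forces it to be positive, and its positivity permits the construction. The three numerical examples of Ref.~\cite{ml} have couplings and radii inside this range. Theorem \ref{main} establishes existence over the whole range and in every dimension, and it also covers Gauss-Bonnet gravity and all higher-order theories of type (A).

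Several limitations should be noted. The restrictions of Section \ref{secIII} apply to any matter, but our solutions do not obey the traceless equation of state used in Ref.~\cite{ml}. The layer is specified by its energy-momentum tensor rather than by a Lagrangian, and we have not computed how thick it may be. In case (B) we have not shown that condition (\ref{secB}) is necessary for the SEC.

Finally, we make no claim of stability. By Proposition \ref{p1}, every such wormhole contains a region with $W'<0$, the sign that makes the graviton a ghost around a maximally symmetric vacuum \cite{bd}. The behavior of perturbations in that region remains to be studied.

\begin{thebibliography}{99}
\bibitem{mt} M. S. Morris and K. S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
\bibitem{vis} M. Visser, \textit{Lorentzian Wormholes: From Einstein to Hawking} (AIP, New York, 1995).
\bibitem{lov} D. Lovelock, J. Math. Phys. \textbf{12}, 498 (1971).
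\bibitem{bha} B. Bhawal and S. Kar, Phys. Rev. D \textbf{46}, 2464 (1992).
\bibitem{dd} M. H. Dehghani and Z. Dayyani, Phys. Rev. D \textbf{79}, 064010 (2009), arXiv:0903.4262.
\bibitem{mn} H. Maeda and M. Nozawa, Phys. Rev. D \textbf{78}, 024005 (2008), arXiv:0803.1704.
\bibitem{mkl} M. R. Mehdizadeh, M. Kord Zangeneh and F. S. N. Lobo, ``Einstein-Gauss-Bonnet traversable wormholes satisfying the weak energy condition,'' arXiv:1501.04773.
\bibitem{ml} M. R. Mehdizadeh and F. S. N. Lobo, ``Novel third-order Lovelock wormhole solutions,'' arXiv:1604.02913.
\bibitem{mz} M. R. Mehdizadeh and A. H. Ziaie, ``Casimir traversable wormholes in Gauss-Bonnet gravity,'' arXiv:2607.22876.
\bibitem{zld} M. Kord Zangeneh, F. S. N. Lobo and M. H. Dehghani, Phys. Rev. D \textbf{92}, 124049 (2015), arXiv:1510.07089.
\bibitem{rs} M. G. Richarte and C. Simeone, Phys. Rev. D \textbf{76}, 087502 (2007); Erratum, \textbf{77}, 089903 (2008).
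\bibitem{mha} S. H. Mazharimousavi, M. Halilsoy and Z. Amirabi, Phys. Rev. D \textbf{81}, 104002 (2010).
\bibitem{dm} M. H. Dehghani and M. R. Mehdizadeh, Phys. Rev. D \textbf{85}, 024024 (2012), arXiv:1111.5680.
\bibitem{mzl} M. R. Mehdizadeh, M. Kord Zangeneh and F. S. N. Lobo, ``Higher-dimensional thin-shell wormholes in third-order Lovelock gravity,'' arXiv:1506.03427.
\bibitem{whe} J. T. Wheeler, Nucl. Phys. B \textbf{273}, 732 (1986).
\bibitem{mwr} H. Maeda, S. Willison and S. Ray, ``Lovelock black holes with maximally symmetric horizons,'' arXiv:1103.4184.
\bibitem{wil} D. L. Wiltshire, Phys. Lett. B \textbf{169}, 36 (1986).
\bibitem{tm} T. Torii and H. Maeda, ``Spacetime structure of static solutions in Gauss-Bonnet gravity: charged case,'' arXiv:hep-th/0504141.
\bibitem{bd} D. G. Boulware and S. Deser, Phys. Rev. Lett. \textbf{55}, 2656 (1985).
\end{thebibliography}

\end{document}
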